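# Order-Optimal Rewriting Codes for Every Data Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cells of a flash memory have $q$ levels, which can only go up between two block erasures. A *rewriting code* stores changing data in $n$ such cells so that any $t$ successive updates can be made without an erasure. The permitted updates are the edges of a *data graph*. This graph is a hypercube for flash codes, a de Bruijn graph for buffer codes, and a complete graph for write-once memory codes. Order-optimal codes were known for particular graphs and parameter ranges, and for the worst graph of a given size and degree.

We determine the least possible number of cells, up to an absolute constant factor, for every data graph, every $t$ and every $q$. The answer is a counting bound that can be computed by dynamic programming, and one deterministic construction attains it for all graphs. As consequences, we find the order of the optimal number of writes for flash codes and buffer codes over every alphabet at every bounded rate. We also store a $k$-bit file in $O(k)$ cells through $k(q-1)$ arbitrary insertions, deletions and substitutions, with polynomial-time encoding and decoding. A separate construction closes the gap, of order $r$, between the known bounds for a buffer of length $r$ in a single cell.

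## I. Introduction

A flash memory cell holds one of the levels $0,1,\dots,q-1$. Raising a level is cheap. Lowering it requires erasing a whole block of cells, which is slow and wears the device out. One therefore wants to represent data so that it can be updated many times by raising levels alone.

Rivest and Shamir [9] introduced such representations, called *write-once memory (WOM) codes*, for data that may change arbitrarily. In *flash codes*, also called *floating codes* [5], a write changes one of $k$ variables. In *buffer codes* [4], a write appends a symbol to a stream, and the last $r$ symbols must be kept. Jiang, Langberg, Schwartz and Bruck [7] unified these models by means of a directed *data graph* $G$. Its vertices are the values of the data and its edges are the permitted writes. Let $n_q(G,t)$ be the least number of cells that can guarantee $t$ writes, and let $t_q(G,n)$ be the largest number of writes that $n$ cells can guarantee.

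Which property of $G$ determines these quantities? One obstruction is apparent. If many values can be reached in a few writes, then some of them must be represented far above the current cell state, because there are few states nearby. Arguments of this kind appear in [9], [5] and [7]. We ask whether there is any other obstruction.

The closest earlier result is the *trajectory code* of [7]. Suppose that $G$ has $L$ vertices, where $n\le L\le 2^{n/16}$, and maximum out-degree $\Delta$. The trajectory code guarantees $\Omega(nq)$ writes if $\Delta\le n\log(n/\log L)/(2\log L)$, and otherwise
$$\Omega\!\left(\frac{nq\log(n/\log L)}{\log\Delta}\right)\tag{1}$$
writes. This is optimal for the worst graph with these parameters. It need not be optimal for a given graph, since the code records the route taken by the data, and many routes may lead to the same value.

Even the standard examples show such gaps. For flash codes over a fixed alphabet, $\Theta(nq)$ writes are achieved in [5], [6] when $n=\Omega(k\log k)$. At a constant rate $k/n$, both (1) and the code of Yaakobi, Mahdavifar, Siegel, Vardy and Wolf [12] give $\Omega(nq/\log k)$ writes, against an upper bound of $O(nq)$.

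In this paper we show that counting is the only obstruction, up to a constant factor in the number of cells. In Section III we define a counting bound $\nu_q(G,t)$, computable in time polynomial in $L$, $t$ and $\log q$. Our main result, Theorem 7, states that
$$\nu_q(G,t)\ \le\ n_q(G,t)\ \le\ C\,\nu_q(G,t)\qquad\text{for all }G,\ t,\ q,\tag{2}$$
where $C$ is an absolute constant. No symmetry of $G$ is assumed, and there is no condition relating its size or degree to $n$ or $q$.

The construction has several stages. We keep the anchors and differences of [7], but use them on many time scales, as in the logarithmic method of Bentley and Saxe [3]. If each scale had its own cells, the cost would be multiplied by the number of scales, which is unbounded. The main step is to let *the same level transitions serve all the scales*. In Section IV we do this for short time scales, by repeatedly replacing each cell of a buffer code with an entire buffer code. In Section V we do it for long time scales, by nesting counters within one cell. This is related to the superposition of scales in Assouad's embedding [2]. In Section VI we combine the two schemes and prove (2).

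Two results about representations that do not depend on the history of the data are worth comparing. Alon and Hod [1] attain the order of the counting bound for a set that only gains elements. On the other hand, Krauthgamer and Lee [8] showed that the growth rate of a graph does not determine, up to a constant factor, the dimension of a grid with diagonals that contains it.

In Section VII we evaluate the bound. For flash codes and buffer codes with $k$ symbols from an alphabet of size $\ell$, where $k\log\ell=O(n)$, we obtain
$$t_q(G,n)+1=\Theta\!\left(nq\,\min\left\{1,\ \frac{\log\bigl(2+\frac{n}{k\log\ell}\bigr)}{\log\ell}\right\}\right).\tag{3}$$
We also show that a file under insertions and deletions can be stored at a constant rate with a constant number of level transitions per edit. Here (1) loses a logarithmic factor.

Section VIII treats buffer codes with few cells. For one cell and a binary buffer, the construction of [4], [5] guarantees $\lfloor q/2^{r-1}\rfloor+r-2$ writes, while the upper bound of [12] is about $rq/2^r$. We show that this upper bound has the correct order.

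## II. Preliminaries and Rewriting Codes Definition

Logarithms are to base $2$, and $q\ge2$. Let $\mathcal A_q=\{0,\dots,q-1\}$. The elements of $\mathcal A_q^n$ are *cell-state vectors*. They are ordered coordinatewise, and $\mathrm{wt}(\mathbf x)$ is the sum of the entries of $\mathbf x$.

A *data graph* $G$ is a finite directed graph with vertex set $V$ and an initial vertex $v_0$. We omit loops, since a write that leaves the data unchanged needs no change of state. Let $d(v,u)$ be the directed distance, and let $B(v,s)=\{u:d(v,u)\le s\}$.

A rewriting code consists of a *decoding map* $\mathcal D:\mathcal A_q^n\to V$ with $\mathcal D(\mathbf 0)=v_0$, and an *encoding map* $\mathcal E$. Whenever $\mathcal D(\mathbf x)\to u$ is an edge, $\mathcal E(u,\mathbf x)$ is either a vector $\mathbf y\ge\mathbf x$ with $\mathcal D(\mathbf y)=u$, or the erasure symbol $\mathsf E$. Neither map has access to the history of the writes or to their number.

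**Definition 1.** A rewriting code is an $(n,G,t)_q$ *code* if, starting from $\mathbf 0$, no walk of at most $t$ edges from $v_0$ makes the encoding map produce $\mathsf E$.

The number of nonnegative integer vectors of length $n$ and weight at most $w$ is
$$\Gamma_n(w)=\binom{n+w}{n}.$$
This interpretation gives
$$\Gamma_n(w)\ge w+1,\qquad \Gamma_n(w+w')\le\Gamma_n(w)\Gamma_n(w'),\qquad \Gamma_n(w)^2\le\Gamma_{2n}(2w).\tag{4}$$
For $n,w\ge1$ we also use the standard estimates
$$(1+n/w)^w\le\Gamma_n(w)\le\bigl(e(1+n/w)\bigr)^w,\tag{5}$$
in which the roles of $n$ and $w$ may be exchanged.

## III. The Counting Bound

Different parts of a data graph may grow at very different rates, so the bound is defined recursively, as is the bound for WOM codes in [9]. The quantity $\Phi_n(v,t)$ below is a number of level transitions that must remain unused if $t$ more writes are to be guaranteed from the value $v$.

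**Definition 2.** Set $\Phi_n(v,0)=0$. For $t\ge1$, let $\Phi_n(v,t)$ be the least integer $m\ge0$ such that, for every integer $w\ge0$,
$$\bigl|\{u:\ 1\le d(v,u)\le t,\ \ \Phi_n(u,t-d(v,u))\ge m-w\}\bigr|\ \le\ \Gamma_n(w)-1.\tag{6}$$
The *counting bound* $\nu_q(G,t)$ is the least $n\ge1$ such that $\Phi_n(v_0,t)\le n(q-1)$.

By induction, $m=t|V|$ satisfies (6): the set is empty for $w<|V|$, and the right side is at least $|V|$ otherwise. Hence $\nu_q(G,t)\le t|V|$ for $t\geq 1$, and dynamic programming computes it in time polynomial in $|V|$, $t$ and $\log q$.

**Theorem 1.** *For all $G$, $t$ and $q$, we have $n_q(G,t)\ge\nu_q(G,t)$.*

*Proof.* Fix a code with $n$ cells. We show by induction on $t$ that if the code accommodates every sequence of at most $t$ writes from a state $\mathbf x$ with $\mathcal D(\mathbf x)=v$, then $m=n(q-1)-\mathrm{wt}(\mathbf x)$ is at least $\Phi_n(v,t)$. The case $t=0$ is trivial.

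For each $u$ with $1\le d(v,u)\le t$, let $\mathbf x_u$ be the state reached by writing along a shortest path to $u$. The vectors $\mathbf x_u-\mathbf x$ are nonnegative, nonzero and distinct. By the induction hypothesis,
$$m-\mathrm{wt}(\mathbf x_u-\mathbf x)\ge\Phi_n(u,t-d(v,u)).$$
Thus every $u$ counted in (6) has $\mathrm{wt}(\mathbf x_u-\mathbf x)\le w$, and so $m$ satisfies (6). Taking $\mathbf x=\mathbf 0$ proves the theorem. ∎

The function $\Phi_n$ will also tell the encoder how much to spend on each write. Consider the *pairs* $(v,i)$ with $v\in V$ and $0\le i\le t$. For each edge $v\to u$ and each $i\ge1$, draw an *arc* from $(v,i)$ to $(u,i-1)$, of *length* $\Phi_n(v,i)-\Phi_n(u,i-1)$.

**Lemma 2.** *Every arc has length at least $1$. At most $\Gamma_n(w)$ arcs of length $w$ leave a given pair. At most $(w+1)\Gamma_n(w)$ pairs can be reached from a given pair by paths of total length at most $w$.*

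*Proof.* The first claim follows from (6) with $w=0$, and the second from (6) with the given $w$.

Next, $\Phi_n(v,i)$ is nondecreasing in $i$. Indeed, by induction on $i$, for fixed $m$ and $w$ the set in (6) can only grow when $i$ increases.

Suppose that a path of length at most $w$ leads from $(v,i)$ to $(u,i')$. Then $d(v,u)\le i-i'\le w$, and
$$\Phi_n(u,i-d(v,u))\ge\Phi_n(u,i')\ge\Phi_n(v,i)-w.$$
By (6), there are at most $\Gamma_n(w)$ choices for $u$, including $u=v$. There are at most $w+1$ choices for $i'$. ∎

## IV. Nested Buffer Codes

This section and the next do not involve the data graph. Time advances in *ticks*, and the cell state at time $\tau$ is $\mathbf x(\tau)$, where $\mathbf 0=\mathbf x(0)\le\mathbf x(1)\le\cdots$. We place no upper limit on the levels for now, and instead bound them in terms of $\tau$. Relative to a period $s$, time $\tau$ belongs to *round* $\lceil\tau/s\rceil$.

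**Definition 3.** A *stream* of period $s$, width $b$ and depth $c$ is an arbitrary sequence of $b$-bit messages $M_1,M_2,\dots$. A scheme *carries* a collection of streams if the following hold.

- **(W)** The state $\mathbf x(\tau+1)$ is computed from $\tau$, from $\mathbf x(\tau)$, and from those messages $M_i$ of each stream for which $(i-1)s\le\tau\le(i+1)s$.
- **(R)** The message $M_i$ of each stream can be computed from $\tau$ and $\mathbf x(\tau)$ whenever $i+2\le\lceil\tau/s\rceil\le i+1+c$.

Throughout, $N\ge2$ is a power of two and $K_j=2^{2^j}$.

### A. A buffer that counts its writes

We need a buffer code that wastes only a small fraction of its level transitions, since it will be composed an unbounded number of times. We obtain one by combining the index-less indexed flash code of [12] with the linear WOM code of [9].

Let $K\ge2$, and let $h$ be a positive multiple of $K$. A *register* has $h/K+K$ blocks of $K$ cells, and stores a symbol of $\mathbb Z_K$. Suppose first that only levels $0$ and $1$ are used. A block is *empty* if all its cells are $0$, *full* if all are $1$, and *active* otherwise. The ones of an active block will form a cyclic interval. The first position $a\in\mathbb Z_K$ of this interval is the *index* of the block. The stored symbol is the sum, modulo $K$, of index times weight over all active blocks.

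To write $u$, let $a$ be $u$ minus the stored symbol; we allow $a=0$. If there is an active block of index $a$, extend its interval by one cell. Otherwise, raise cell $a$ of the first empty block. The stored symbol increases by $a$. This remains true when the block becomes full, since $Ka\equiv0 \pmod K$.

**Example.** For $K=3$, writing $2,1,2,1$ changes the first two blocks as follows:
$$(000\,|\,000)\to(001\,|\,000)\to(101\,|\,000)\to(101\,|\,010)\to(111\,|\,010).$$

The active blocks have distinct indices. Hence, when one of the first $h$ writes needs an empty block, at most $K-1$ blocks are active and fewer than $h/K$ are full, so an empty block exists. At write $h+1$, we first raise every cell to level $1$, and then treat the register as a fresh one with levels $1$ and $2$. We continue in this way, with $h$ writes per layer. A *counting buffer* of length $r$ consists of $r$ registers, written in cyclic order.

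**Lemma 3.** *The counting buffer has $r(h+K^2)$ cells. After $y$ writes, its state determines $y$ and the last $\min\{y,r\}$ symbols, and every cell level $z$ satisfies*
$$\frac{y}{rh}-1-\frac1h\ <\ z\ \le\ \left\lceil\frac{y}{rh}\right\rceil.$$

*Proof.* A register that has not been written is zero. After $y'\ge1$ writes, its highest level is $p=\lceil y'/h\rceil$. Exactly $y'-(p-1)h$ of its cells are at level $p$, and the others are at level $p-1$. Its state therefore determines $y'$ and the stored symbol. Summing over the registers gives $y$, and hence the order in which they were written. The bounds follow from $y/r-1<y'\le\lceil y/r\rceil$. ∎

### B. Nesting

Because a counting buffer determines its number of writes, it can play the part of a single cell whose level is that number. Each increment of this simulated cell then stores a symbol as well. We apply this observation repeatedly.

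Define the periods
$$s_j=\max\{1,\ 256N/K_j^4\}.$$
Thus $s_0=16N$ and $s_1=N$. Let $J\ge2$ be the least index with $s_J=1$.

We build groups of cells, called *floors*, numbered $J,J-1,\dots,0$. For $j\in\{J,J-1\}$, floor $j$ has $s_j$ cells, all at level $\lceil\tau/s_j\rceil$ at time $\tau$. For $j=J,\dots,2$, floor $j-2$ is obtained by replacing every cell of floor $j$ with a counting buffer having parameters
$$K=K_{j-2},\qquad h=K^4/4,\qquad r=4s_{j-1}/s_j.$$
Here $K$ divides $h$, and $h\ge4$. Since $s_{j-2}/s_{j-1}=K^4$, we have $rh=s_{j-2}/s_j$. In particular, floor $j$ always has at least $s_j$ cells.

A message of the stream of period $s_j$, where $2\le j\le J$, consists of $s_j$ symbols of $\mathbb Z_K$. These are assigned to the first $s_j$ cells of floor $j$, and any other cell is assigned $0$. Whenever the level of a cell of floor $j$ passes from $i-1$ to $i$, its symbol of $M_i$ is written to its buffer. A rise by several levels causes several writes. Only floors $0$ and $1$ are physically stored.

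**Theorem 4.** *This scheme uses at most $51N$ cells, whose levels at time $\tau$ are at most $\lceil\tau/N\rceil$. For all $2\le j\le J$ simultaneously, it carries a stream of period $s_j$, width $2^{j-2}s_j$ and depth $3s_{j-1}/s_j$. The state determines $\tau$. In the stream of period $1$, the message $M_i$ is used only in the step from time $i-1$ to time $i$, and it can also be read at times $i$ and $i+1$.*

*Proof.* Passing from floor $j$ to floor $j-2$ multiplies the number of cells by $(s_{j-2}/s_j)(1+4/K_{j-2}^2)$. Since
$$\prod_{j\ge0}\bigl(1+4/K_j^2\bigr)=2\cdot\tfrac54\cdot\tfrac{65}{64}\cdots<3,$$
floor $j$ has at most $3s_j$ cells. The two stored floors therefore have at most $3(16N+N)=51N$ cells.

We claim that every level $z$ on floor $j$ at time $\tau$ satisfies
$$\tau/s_j-2<z\le\lceil\tau/s_j\rceil.\tag{7}$$
This is clear for $j=J,J-1$. If it holds on floor $j$, then by Lemma 3 a level on floor $j-2$ is at most $\lceil\lceil\tau/s_j\rceil/(rh)\rceil=\lceil\tau/s_{j-2}\rceil$, and is greater than
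$$\frac{\tau}{s_{j-2}}-\frac2{rh}-1-\frac1h\ \ge\ \frac{\tau}{s_{j-2}}-2.$$
This proves (7), and with it the bound on the stored levels.

By Lemma 3, floor $j-2$ determines floor $j$. Hence the stored floors determine all the floors, including the single cell of floor $J$, whose level is $\tau$.

To advance by one tick, we recover all floors and update them in decreasing order of $j$. Suppose that a cell of floor $j$ passes from $i-1$ to $i$ between times $\tau$ and $\tau+1$. Then (7) gives $i\le\lceil(\tau+1)/s_j\rceil$ and $\tau/s_j-2<i-1$. That is, $(i-1)s_j\le\tau<(i+1)s_j$, which proves (W).

In round $\rho$, every level on floor $j$ lies between $\rho-2$ and $\rho$. So every buffer holds its symbol of $M_i$ whenever $\rho-r+1\le i\le\rho-2$. This proves (R) with depth $r-2\ge3s_{j-1}/s_j$. The assertions about period $1$ hold because the level on floor $J$ is exactly $\tau$. ∎

## V. Nested Counters

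We now turn to periods longer than $N$. During such a period each cell rises many times, and it must carry information on many time scales by itself.

A *counter* is a sequence $y(0)=0,y(1),\dots$ whose increments are $0$ or $1$. Fix $K\ge2$ and $\epsilon\in\{0,1\}$. Given a counter $y$ and symbols $u_1,u_2,\dots\in\{0,\dots,K-1\}$, with $u_0=0$, we construct a faster counter $x$ that holds both.

Divide the steps of $x$ into rounds of $4K$ steps. The rounds numbered $2m-\epsilon$, for $m\ge1$, are *busy*. The others are *idle*, and $x$ does not move in them. In the $m$-th busy round, $x$ moves from $K(y(m-1)+m-1)+u_{m-1}$ to $K(y(m)+m)+u_m$, in four quarters of $K$ steps each.

1. In each of the first $K-1$ steps, $x$ increases unless $x\equiv K-1\pmod K$. In the last step it increases. It ends at $K(y(m-1)+m)$.
2. In each step, $x$ increases by $y(m)-y(m-1)$.
3. In the first $u_m$ steps $x$ increases, and then it waits.
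4. The counter waits.

Let $\mu(a)$ and $\pi(a)$ be the numbers of first and second quarters of busy rounds, respectively, that are complete after $a$ steps. They do not depend on $y$ or on the symbols. The quotient $\lfloor x/K\rfloor$ changes only at the last step of such a quarter, so
$$\lfloor x(a)/K\rfloor=\mu(a)+y(\pi(a)).\tag{8}$$
Moreover,
$$\pi(a)\in\{m-1,m\}\qquad\text{for }8K(m-1)\le a\le8Km.\tag{9}$$

We iterate this construction. Fix $I\ge1$, and let $x_I$ be the zero counter. For $j=I-1,\dots,1$, construct $x_j$ from $x_{j+1}$ with $K=K_j$ and the same $\epsilon$. One step of $x_j$ lasts $U_j$ ticks, where $U_1=N$ and $U_{j+1}=8K_jU_j$. One round of $x_j$ then lasts
$$P_j=4K_jU_j=2^{\,2^{j+1}+3j-3}N\qquad(j\ge1)$$
ticks. We also put $P_0=N$. A physical cell has level $x_1(\lceil\tau/N\rceil)$ at time $\tau$.

Take $N$ such cells for each value of $\epsilon$. A message $M_i$ of period $P_j$, where $1\le j<I$, consists of $N$ symbols from an alphabet of size $K_j$. They are written to the counters $x_j$ of the $N$ cells that are busy in round $i+1$. In round $1$ we write zeros.

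For period $P_0$ we use $N$ further cells. In round $\rho\ge1$, each has level $\rho-1$ plus one bit of $M_{\rho-2}$, where $M_{-1}=M_0=\mathbf 0$.

**Theorem 5.** *This scheme uses $3N$ cells, whose levels at time $\tau$ are at most $\lceil\tau/N\rceil$. For all $0\le j<I$ simultaneously, it carries a stream of period $P_j$, width $2^jN$ and depth $1$.*

*Proof.* The bound on the levels and the claims for $j=0$ are immediate. Consider one of the other cells at a time $\tau\ge1$. Put $m_j=\lceil\tau/U_j\rceil$, $a_1=m_1$ and $a_{j+1}=\pi_j(a_j)$, where $\pi_j$ is the function $\pi$ of the counter $x_j$. By (8), the level of the cell determines $x_j(a_j)$ for every $j$. Since $m_{j+1}=\lceil m_j/(8K_j)\rceil$, induction with (9) gives $a_j\in\{m_j-1,m_j\}$.

Step $m_j$ of $x_j$ lies in round $\lceil\tau/P_j\rceil$. Suppose that this is round $i+2$, and that the cell was busy in round $i+1$. Then round $i+2$ is idle, and both $x_j(m_j-1)$ and $x_j(m_j)$ are congruent modulo $K_j$ to the cell's symbol of $M_i$. This proves (R).

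For (W), we compute step $a+1$ of $x_j$ from $a$ and $x_j(a)$. In a first quarter, only $x_j(a)\bmod K_j$ is needed. In a third quarter, only the symbol of the current round is needed. In the second quarter of the $m$-th busy round we have $\pi_j(a)=m-1$. Then (8) gives $x_{j+1}(m-1)$, and we compute step $m$ of $x_{j+1}$ recursively. In all other steps the counter does not move.

In passing from time $\tau$ to $\tau+1$, this recursion involves only step $\lceil(\tau+1)/U_j\rceil$ of each $x_j$. Hence it uses the message $M_i$ of period $P_j$ only if $\lceil(\tau+1)/P_j\rceil=i+1$, as (W) allows. ∎

## VI. Order-Optimal Construction

### A. Graphs of bounded growth

Suppose first that, for some positive integers $n$ and $\alpha$,
$$|B(v,s)|\le\Gamma_n(s)^\alpha\qquad\text{for all }v\in V\text{ and }s\ge1.\tag{10}$$
For each $v$ and $s$, give the vertices $u\in B(v,s)$ distinct *labels* $\mathrm{lab}_s(v,u)$ of $\lceil\alpha\log\Gamma_n(s)\rceil$ bits.

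Let $W=n(q-1)$. Let $N$ be the power of two with $n<N\le2n$, and let $I\ge1$ be least with $P_I\ge W$. We use the periods
$$1=s_J<\dots<s_2<N=P_0<P_1<\dots<P_I.$$
They are powers of two, and $s^+$ denotes the period that follows $s$. Every period except the last has a stream. Each write takes one tick, and $v_\tau$ is the data after $\tau$ writes. The *anchor time* of period $s$ is
$$\sigma_s(\tau)=s\cdot\max\{0,\ \lceil\tau/s\rceil-3\}.$$
It is nondecreasing in $\tau$. For $0\le\tau\le W$ we have $\sigma_{P_I}(\tau)=0$, and for all $\tau\geq 0$,
$$\tau-3s\le\sigma_s(\tau)\le\tau,\qquad\sigma_{s^+}(\tau)\le\sigma_s(\tau).\tag{11}$$
The last inequality holds because a positive $\sigma_{s^+}(\tau)$ is less than $\tau-2s^+\le\tau-4s$.

The messages are as follows, padded with zeros where necessary.

- **(a)** For $s=1$, let $M_i=\mathrm{lab}_1(v_{i-1},v_i)$.
- **(b)** For $1<s<N$, let $M_1=\mathbf 0$, and let $M_i=\mathrm{lab}_s(v_{(i-2)s},v_{(i-1)s})$ for $i\ge2$.
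- **(c)** For $s\ge N$, put $a=\sigma_{s^+}((i+2)s)$ and $b=\sigma_s((i+2)s)=(i-1)s$. List the multiples of $s^+$ in $[a,b]$, followed by $b$. The message $M_i$ consists of the labels $\mathrm{lab}_{s^+}(v_\sigma,v_{\sigma'})$ for consecutive entries $\sigma,\sigma'$ of the list. Since $a\le b<a+3s^+$ by (11), there are at most three labels.

Running several copies of a scheme side by side multiplies all its widths. We carry (a) and (b) on $16(\alpha+1)$ copies of the scheme of Theorem 4. We carry (c) on $21(\alpha+1)$ copies of the scheme of Theorem 5.

**Decoding map $\mathcal D$.** Read $\tau$ from the nested buffers. Start from $v_0$, which is the data at time $\sigma_{P_I}(\tau)$. Go through the remaining periods $s$ in decreasing order. For $s>1$, follow the labels of stream $s$ from time $\sigma_{s^+}(\tau)$ to time $\sigma_s(\tau)$. For $s=1$, follow them from time $\sigma_{s^+}(\tau)$ up to time $\tau$. Output $v_\tau$.

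**Encoding map $\mathcal E$.** Run the decoder, and return $\mathsf E$ if $\tau=W$. Otherwise, compute the messages needed for the next tick from the new value $v_{\tau+1}$ and the vertices found while decoding. Advance every scheme by one tick.

On states that never arise, $\mathcal D$ is arbitrary and $\mathcal E$ returns $\mathsf E$.

**Theorem 6.** *If (10) holds, these maps form a code with at most $1800(\alpha+1)n$ cells that guarantees $n(q-1)$ writes. If $\alpha$ is fixed, and labels can be computed and inverted in time polynomial in $n$ and $\log q$, then both maps run in such time.*

*Proof.* We check that the messages fit, that the decoder can read them, and that the encoder can compute them.

A label $\mathrm{lab}_s$ has at most $(\alpha+1)\log\Gamma_N(s)$ bits. For $2\le j\le J$, estimate (5) and the inequality $s_j\ge256N/K_j^4$ give
$$\log\Gamma_N(s_j)\le s_j\log(2eN/s_j)\le s_j\log K_j^4=16\cdot2^{j-2}s_j.$$
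For $j\ge0$, the exchanged form of (5) gives
$$3\log\Gamma_N(P_{j+1})\le3N\log(2eP_{j+1}/N)\le3N\bigl(2^{j+2}+3j+2.5\bigr)\le21\cdot2^jN.$$
So the messages fit. The number of cells is at most $(16\cdot51+21\cdot3)(\alpha+1)N\le1800(\alpha+1)n$. Up to time $W$, no level exceeds $\lceil W/N\rceil\le q-1$.

Consider the decoder at time $\tau$ and period $s$, and let $\rho=\lceil\tau/s\rceil$. Since $s$ divides $s^+$,
$$\sigma_{s^+}(\tau)=\sigma_{s^+}(\rho s)\ge\rho s-3s^+.$$
If $s>1$ and $\sigma_s(\tau)=0$, there is nothing to read. Otherwise, case (c) needs exactly the message $M_{\rho-2}$. Case (b) needs only messages $M_i$ with $\rho-3s^+/s+2\le i\le\rho-2$. Case (a) needs only messages $M_i$ with $\tau-3s^+<i\le\tau$. All of these can be read, by Theorems 4 and 5. Hence the decoder finds $v_\tau$.

In fact, it finds more:

> $(*)$ For every period $s$, the decoder finds $v_\sigma$ for every multiple $\sigma$ of $s$ in $[\sigma_s(\tau),\tau]$.

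To see this, note that the interval is covered by $[\sigma_1(\tau),\tau]$ and the intervals $[\sigma_{p^+}(\tau),\sigma_p(\tau)]$ for periods $p<s$. In the former, the decoder visits every time. In each of the latter, it visits every multiple of $p^+$, and $p^+$ divides $s$.

Now consider the encoder at time $\tau$. For period $1$ it needs only $\mathrm{lab}_1(v_\tau,v_{\tau+1})$. For $s>1$, by (W), it needs $M_i$ only if $(i-1)s\le\tau\le(i+1)s$. In that case
$$\sigma_s(\tau)\le\max\{0,(i-2)s\},\qquad\sigma_{s^+}(\tau)\le\sigma_{s^+}((i+2)s).$$
Therefore $(*)$, applied to $s$ and $s^+$, supplies every vertex that enters $M_i$. By induction on $\tau$, both maps are correct and use nothing but the cell state and the new value.

Finally, there are $O(\log N+\log q)$ periods, and each involves $O(N)$ labels. We also have $\log(P_I/N)=O(\log q)$. The procedures of Sections IV and V take polynomial time, which proves the last assertion. ∎

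### B. Arbitrary graphs

In a general graph, some writes must cost much more than others. We spread a write over as many ticks as the length of its arc, and reveal its identity gradually during those ticks.

Let $n=\nu_q(G,t)$, and take the pairs and arcs of Section III. Put $g(w)=\lceil\log\Gamma_n(w)\rceil$. This function is nondecreasing, satisfies $g(0)=0$, and is subadditive by (4). By Lemma 2, the arcs of length $w$ that leave a pair $z$ can be given distinct *names* of $g(w)$ bits.

Define a new data graph $G'$ as follows. For each arc $z\to z'$ of length $w$ and name $\eta$, let $\eta_a$ be the prefix of $\eta$ with $g(a)$ bits, and include the path
$$(z,0,\varnothing)\to(z,1,\eta_1)\to\dots\to(z,w-1,\eta_{w-1})\to(z',0,\varnothing).$$
Equal triples are identified, so the paths leaving $z$ branch out as in a prefix tree. The initial vertex is $((v_0,t),0,\varnothing)$.

**Theorem 7.** *With $C=16200$, every data graph $G$ and all $t\ge1$ and $q\ge2$ satisfy*
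$$\nu_q(G,t)\le n_q(G,t)\le C\,\nu_q(G,t).$$

*Proof.* The lower bound is Theorem 1. For the upper bound, we show that $G'$ satisfies (10) with $\alpha=8$. Fix a vertex $(z,a,\xi)$ and $s\ge1$, and write $\Gamma=\Gamma_n(s)\ge s+1$. Within $s$ steps, at most $g(a+s)-g(a)\le g(s)$ further bits of the current name are determined, and $2^{g(s)}<2\Gamma$.

Walks of at most $s$ steps that complete no arc therefore end at no more than $(s+1)\cdot2\Gamma$ vertices. For the other walks, there are

- at most $s\cdot2\Gamma$ choices for the length and name of the first completed arc;
- then, by Lemma 2, at most $(s+1)\Gamma$ choices for the last pair reached;
- then at most $s\cdot2\Gamma$ choices for the other two entries of the final triple.

The ball of radius $s$ thus has at most $2\Gamma^2+4(\Gamma-1)^2\Gamma^4\le4\Gamma^6\le\Gamma^8$ vertices.

By Theorem 6, there is a code for $G'$ with at most $1800\cdot9\,n=Cn$ cells that guarantees $n(q-1)$ writes. We use it for $G$. A state that decodes to $((v,i),0,\varnothing)$ represents $v$. To write $u$ when $i\ge1$, the encoder simulates the writes along the path of the arc $(v,i)\to(u,i-1)$, and outputs the final state. The arc lengths telescope, so at most $t$ writes in $G$ take at most $\Phi_n(v_0,t)\le n(q-1)$ writes in $G'$. ∎

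In particular, $n_q(G,t)$ can be approximated within a constant factor in time polynomial in $|V|$, $t$ and $\log q$.

## VII. Rewriting Codes for Homogeneous Graphs

For the usual data graphs, the recursion can be replaced by a formula. Let $B(s)=\min_v|B(v,s)|$. Call $G$ *homogeneous* if $B(1)\ge2$ and $|B(v,s)|\le B(s)^2$ for all $v$ and $s$. Every vertex-transitive graph with an edge is homogeneous, including the Hamming graph of a flash code. So is the de Bruijn graph of a buffer of $k$ symbols over an alphabet of size $\ell$, since there $\ell^s\le|B(v,s)|\le2\ell^s$ for $s\le k$.

### A. The number of cells

Let $\omega_n(X)$ be the least $w$ such that $\Gamma_n(w)\ge X$.

**Lemma 8.** *(i) Every $(n,G,t)_q$ code satisfies*
$$\lfloor t/s\rfloor\,\omega_n(B(s))\le n(q-1)\qquad\text{for all }s\ge1.\tag{12}$$
*(ii) If $\lambda$ is a positive integer and $|B(v,s)|\le\Gamma_n(\lambda s)$ for all $v$ and all $s\le t$, then $\Phi_n(v,i)\le\lambda i$ for all $v$ and all $i\le t$.*

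*Proof.* (i) From any state with at least $s$ writes remaining, at most $s$ writes lead to at least $B(s)$ distinct states. One of them raises the weight by at least $\omega_n(B(s))$. Repeat this $\lfloor t/s\rfloor$ times.

(ii) Use induction on $i$, and take $m=\lambda i$ in (6). Every $u$ counted there has $d(v,u)\le\min\{i,w/\lambda\}$ and $u\ne v$. There are at most $\Gamma_n(w)-1$ such vertices. ∎

**Corollary 9.** *Let $G$ be homogeneous, let $t\geq 1$, and let $n$ be the least positive integer satisfying (12). Then $n\le n_q(G,t)\le6Cn$.*

*Proof.* The lower bound is Lemma 8(i). Taking $s=1$ in (12) gives $t\le n(q-1)$. Let $\lambda=\lceil2n(q-1)/t\rceil$. For $s\le t$ we have $\lfloor t/s\rfloor\ge t/(2s)$, so (12) gives $\omega_n(B(s))\le\lambda s$. By (4),
$$|B(v,s)|\le\Gamma_n(\lambda s)^2\le\Gamma_{6n}(2\lambda s).$$
Lemma 8(ii) now gives $\Phi_{6n}(v_0,t)\le2\lambda t\le6n(q-1)$, and Theorem 7 applies. ∎

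This determines the order of the number of cells for flash codes and buffer codes for all values of $k$, $\ell$, $t$ and $q$.

### B. The number of writes at bounded rate

Fix $R>0$. In this subsection, implied constants depend only on $R$. Put
$$f_n(b)=\frac{b}{\log(2+n/b)},\qquad\Lambda=1+\max_{s\ge1}\frac{f_n(\log B(s))}{s}.$$

**Theorem 10.** *If $G$ is homogeneous and $\log|V|\le Rn$, then $t_q(G,n)+1=\Theta(nq/\Lambda)$.*

*Proof.* We first show that, for $1\le b\le Rn$,
$$f_n(b)/7\ \le\ \omega_n(2^b)\ \le\ 1+2^{R+2}f_n(b).\tag{13}$$
Let $z=b/\omega_n(2^b)$. The left inequality is clear if $z\le1$. Otherwise, (5) gives $z\le\log e+\log z+\log(2+n/b)$. Since $\log z\le0.6z$, it follows that $z\le7\log(2+n/b)$.

For the right inequality, suppose first that $n\ge2b$. Then $w_0=b/\log(n/b)$ satisfies $w_0\le b$ and $w_0\le2f_n(b)$. As $w\log(1+n/w)$ is increasing, (5) gives $\Gamma_n(\lceil w_0\rceil)\ge2^b$. If $n<2b$, then $f_n(b)>n/4$, and $w=\lceil2^Rn\rceil$ satisfies $\Gamma_n(w)\ge(1+w/n)^n\ge2^b$. This proves (13).

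Write $\omega=\omega_n(B(s))$. Then $1\le\omega=O(n)$, and (12) gives
$$t+1\le s\left(\frac{n(q-1)}{\omega}+1\right)=O(snq/\omega).$$
We use this with $s=1$, and with the $s$ that attains the maximum in $\Lambda$. Together with (13), this proves the upper bound.

For the lower bound, suppose that $n\ge C$, and let $n'=\lfloor n/C\rfloor\ge n/(2C)$. Apply (13) with $n'$ in place of $n$ and $4CR$ in place of $R$. It gives
$$\omega_{n'}(B(s)^2)=O\bigl(1+f_n(\log B(s))\bigr)=O(s\Lambda).$$
So Lemma 8(ii) applies to $n'$ with some $\lambda=O(\Lambda)$. By Theorem 7, $Cn'\le n$ cells guarantee $\lfloor n'(q-1)/\lambda\rfloor$ writes. If $n<C$, then $|V|\le2^{RC}$, and one cell read modulo $|V|$ guarantees $\lfloor(q-1)/|V|\rfloor$ writes. ∎

**Corollary 11.** *For flash codes and for buffer codes that store $k$ symbols from an alphabet of size $\ell\ge2$, formula (3) holds whenever $k\log\ell\le Rn$.*

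*Proof.* Put $A=n/(k\log\ell)\ge1/R$. In both graphs $B(s)=\ell^k$ for $s\ge k$, so only $s\le k$ matters. Taking $s=k$ gives $\Lambda\ge1+\log\ell/\log(2+A)$.

For $s\le k$, let $x=k/s$. In both graphs $\log B(s)\le\bar b$, where $\bar b=s\log(ex\ell)$. Also $n/\bar b\ge Ax/\log(2ex)\ge A\sqrt x/3$. Since $f_n$ is increasing,
$$\frac{f_n(\log B(s))}{s}\le\frac{\log(ex)+\log\ell}{\log(2+A\sqrt x/3)}=O\!\left(1+\frac{\log\ell}{\log(2+A)}\right).$$
The claim follows from Theorem 10. ∎

**Remark.** At unbounded rates, the constant factor in Theorem 7 cannot be moved from the number of cells to the number of writes. Consider $k$ bits in a single cell. Some information vector is represented by at most $q/2^k$ levels. Moving to it and then flipping one bit repeatedly shows that $t\le k+2q/2^k$. However, the balls of the hypercube satisfy $|B(v,s)|\le1+\lambda s$ with $\lambda=O(2^k/k)$. By Lemma 8(ii), the counting bound for one cell allows $\Omega(kq/2^k)$ writes when $q$ is large.

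### C. Files under insertions and deletions

The construction is efficient whenever differences between values can be described efficiently. As an example, let $F_k$ be the graph of binary strings of length at most $k$, in which a write inserts, deletes or flips one bit at any position.

**Corollary 12.** *For all $n\ge k$ and $q\ge2$ there is a $(7200n,F_k,n(q-1))_q$ code whose maps run in time polynomial in $n$ and $\log q$.*

*Proof.* Let $s\le k$ and $u\in B(v,s)$. Dynamic programming finds a left-to-right script that turns $v$ into $u$. It has at most $k$ instructions *copy*, and at most $s$ instructions from *delete*, *flip*, *insert $0$* and *insert $1$*. Pad it to exactly $k$ and $s$ instructions of the two kinds by appending copies and deletions, which are ignored once $v$ is exhausted.

There are $4^s\Gamma_k(s)\le\Gamma_k(s)^3$ such scripts, because $\Gamma_k(s)\ge2^s$ by (5). Their lexicographic ranks can be computed and inverted in polynomial time, and we use them as labels. For $s>k$ we use the labels for $s=k$, since every edit distance is at most $k$. Now apply Theorem 6 with $\alpha=3$. ∎

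Every write raises at least one level, so this number of writes is optimal up to a constant factor.

## VIII. Buffer Codes with Few Cells

For buffer codes, the number of writes can also be determined at high rates. Let the buffer hold $r\ge3n$ symbols from an alphabet of size $\ell$, initially all zero. Put $r'=\lceil r/n\rceil$ and $m=\lfloor r'/3\rfloor$. We deal the symbols to the $n$ cells in cyclic order. Each cell stores the last $r'$ symbols dealt to it, together with the parity of their total number. The parities show whose turn is next, so the last $r$ symbols of the stream can be decoded.

To arrange the levels of one cell, we use the *minimizers* of [10], [11]. Fix an order on the words of length $m$. Write the contents of a cell as $\mathbf b=(b_0,\dots,b_{r'-1})$, newest symbol first. Its subword at *offset* $a$, for $0\le a\le2m-2$, is $(b_a,\dots,b_{a+m-1})$. For $0\le i<m$, let $\theta_i(\mathbf b)$ be the offset in $\{i,\dots,i+m-1\}$ with the least subword. Ties go to the smallest offset. Call the pairs $(\theta_i(\mathbf b),\mathbf b)$ *admissible*.

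A *segment* lists all admissible pairs, each with both parities, in nondecreasing order of offset. Level $0$ represents the zero word with even parity. The levels $1,2,\dots$ run through the segment periodically. The decoder reads the word and parity of the current level. The encoder moves to the next level that has the required word and parity.

**Theorem 13.** *For a suitable order on the words of length $m$, this code guarantees at least*
$$n\left\lfloor\frac{r'}{3}\right\rfloor\left\lfloor\frac{q}{18\,\ell^{r'}}\right\rfloor$$
*writes. Every buffer code with these parameters has $t<r(1+5q\,\ell^{-r/n})$. Hence, for $q\ge18\ell^{r'}$, the optimal number of writes is $\Theta(rq\,\ell^{-r/n})$, provided that $n$ divides $r$ or $\ell$ is fixed.*

*Proof.* Choose the order and the word $\mathbf b$ independently and uniformly at random. Suppose that the $2m-1$ subwords are distinct. Then $\theta_i\ne\theta_{i+1}$ only if the least of the $m+1$ subwords at offsets $i,\dots,i+m$ is at one of the two ends. This has probability $2/(m+1)$, so the expected number of distinct values $\theta_i$ is less than $3$.

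Two given subwords are equal with probability $\ell^{-m}$, even if they overlap. The remaining case therefore adds at most $m\binom{2m-1}{2}2^{-m}<6$ to the expectation. So some order has fewer than $9\ell^{r'}$ admissible pairs. For this order, the levels $1,\dots,q-1$ contain at least $\lfloor q/(18\ell^{r'})\rfloor$ complete segments.

Let $\mathbf b^0,\dots,\mathbf b^{m-1}$ be successive contents of a cell. A write shifts every subword by one offset, so $\theta_i(\mathbf b^i)=\theta_0(\mathbf b^0)+i$. These $m$ words, with their parities, thus appear in the correct order in every segment. By induction on $j$, after $jm$ writes the cell has not gone beyond the $j$-th segment. This proves the lower bound.

For the upper bound, let $\omega=\omega_n(\ell^r)$. By (5), $\ell^{r/n}\le e(1+\omega/n)$. Since $\ell^{r/n}\ge8$, this gives $\omega\ge n\ell^{r/n}/5$. Now apply (12) with $s=r$. ∎

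For $n=1$ and $q\ge 18\ell^r$, the optimum is thus $\Theta(rq/\ell^r)$, which is the order of the upper bound in [12].

## IX. Conclusion

We have shown that, for every data graph, the number of flash cells needed for $t$ writes is given by a counting bound up to an absolute constant factor. The construction makes each level transition carry information on many time scales at once. It gives order-optimal flash codes and buffer codes over all alphabets, and efficient codes for files under edits.

Our results are multiplicative, and they do not address the additive write deficiency studied in [12]. The constant $C$ is large, and we have not tried to reduce it. The remark in Section VII shows that it cannot be $1$. It would be interesting to find its best value.
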